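\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\ATR}{\mathsf{ATR}_0}
\newcommand{\RT}{\mathsf{RT}}
\newcommand{\wRT}{\mathsf{wRT}}
\newcommand{\CA}{\text{-}\mathsf{CA}_0}
\newcommand{\TJ}{\mathrm{TJ}}
\newcommand{\WO}{\mathrm{WO}}
\newcommand{\lead}{\operatorname{lead}}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\conc}{{}^\smallfrown}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sz}[1]{\lVert #1\rVert}

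\title[Ramsey's theorem for $\alpha$-large sets]{A short calibration of Ramsey's theorem for $\alpha$-large sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{03B30 (primary), 03D55, 05D10 (secondary)}
\keywords{Reverse mathematics, Ramsey theory, largeness notions, Turing jump}

\begin{document}

\begin{abstract}
Carlucci, Volpi and Zdanowski identified the strength of Ramsey's theorem for exactly $\alpha$-large sets, $\alpha<\Gamma_0$, as closure under the $\lead(\alpha)$-th Turing jump, where $\lead(\alpha)$ is the leading term of $\alpha$. We give a short, self-contained proof. For the lower bound we compose finite approximations to one fixed operator and compare the result on a set with the result on its shift. Any homogeneous set then yields a fixed point of the operator, and this fixed point is the jump hierarchy. The upper bound is a single arithmetical recursion along $\alpha$. We also show that the statement needs a convention excluding vacuous homogeneity, and we determine its strength without that convention.
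\end{abstract}

\maketitle

\section{Introduction}

Ramsey's theorem remains true when the $n$-element sets are replaced by suitable families of finite sets of unbounded size. Among these families are the exactly $\alpha$-large, or $\alpha$-size, sets, which go back to Ketonen and Solovay \cite{KS}. The corresponding principle $\RT^{!\alpha}_k$ is an instance of the partition theorem of Nash-Williams \cite{NW}; see also \cite{PR,FN}.

Jockusch \cite{J} showed that colorings of triples can code the Turing jump, and Clote \cite{C84,C86} carried the computability-theoretic analysis through the hyperarithmetical hierarchy. In reverse mathematics, Carlucci and Zdanowski \cite{CZ} proved that $\RT^{!\omega}_2$ is equivalent to closure under the $\omega$-th jump. The general result is due to Carlucci, Volpi and Zdanowski \cite[Theorem 1.1]{CVZ}, and our purpose is to give it a simpler proof.

\begin{theorem}[Main theorem]\label{main}
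Let $3\le\alpha<\Gamma_0$ and $k\ge2$. Then
\[
\RCA\vdash \RT^{!\alpha}_k\leftrightarrow\Pi^0_{\lead(\alpha)}\CA .
\]
\end{theorem}

Here $\lead(\alpha)$ is the largest power of $\omega$ not exceeding $\alpha$, and $\Pi^0_\lambda\CA$ says that $\lambda$ is well-ordered and that every set has a $\lambda$-th jump.

We have made explicit two conditions that are tacit in \cite{CVZ}. The theorem is false without either of them. The first is $\alpha\ge3$: neither $\RT^1_k$ nor $\RT^2_k$ implies $\ACA$ \cite{SS}. The second is that a homogeneous set must have a color, that is, it must contain an $\alpha$-size set. This is automatic in the standard model, and it is used in the proof of \cite[Lemma 3.1]{CVZ}, but it is not automatic in $\RCA$. If vacuously homogeneous sets are admitted, the equivalence fails for all $\alpha\ge\omega^\omega$ (Remark \ref{vacuous}). Corollary \ref{weak} gives the exact strength of that reading as well.

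Two proofs of the lower bound are given in \cite{CVZ}. One builds a machine and a coloring for each ordinal and thins the homogeneous set repeatedly to transfer homogeneity between ordinals. The other passes through the well-ordering principles of \cite{MM} and the peeling functions of \cite{MMV}. Both use the nestedness of the fundamental sequences. The upper bound is obtained there by a simultaneous induction on two principles, in four cases.

Our lower bound uses one coloring and no transfinite induction. A jump hierarchy is a fixed point of an operator with finite approximations $J_n$. To a finite set $s=\{s_0<\dots<s_m\}$ we attach the guess $J_{s_0}J_{s_1}\cdots J_{s_m}(\emptyset)$, and we color according to how the guess changes when its outermost factor is dropped. By the finite pigeonhole principle, the color of a homogeneous set can only be ``no change'', and this is the fixed point equation. Our upper bound extends the given coloring to all finite sets by one recursion, after which a homogeneous set is chosen greedily. Neither direction distinguishes decomposable from indecomposable $\alpha$ in its combinatorics.

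Several ingredients are borrowed. Nested approximations to iterated jumps appear in \cite{C86,CZ,CVZ}, and for $\alpha=3$ our coloring is essentially Jockusch's. Comparing a set with its shift is a standard device in the theory of better quasi-orders, and a comparison of this kind occurs in the second proof of \cite{CVZ}. The upper bound is a version of the ultrafilter proof of the Nash-Williams theorem, which Avigad \cite{A} made effective in $\ATR$; we organize it by rank to control the length of the recursion. What is new, as far as we know, is the fixed point argument, which removes the need to compare colorings attached to different ordinals.

Section \ref{prelim} fixes the definitions and proves what we need about fundamental sequences. Section \ref{lower} contains the lower bound and Section \ref{upper} the upper bound.

\section{Preliminaries}\label{prelim}

Our reference for second-order arithmetic is \cite{S}. We use that $\RCA$ proves $\Pi^0_1$ induction and $\Sigma^0_1$ bounding, and that $\ACA$ proves arithmetical transfinite induction along every well-ordering \cite[Lemma V.2.1]{S}.

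A number $n$ is identified with $\{0,\dots,n-1\}$, and a finite set $s$ with its increasing enumeration $s_0,s_1,\dots$. We write $s\sqsubseteq t$ if $s$ is an initial segment of $t$, and $s^-$ for $s$ without its least element. The notation $s\conc x$ stands for $s\cup\{x\}$ and presupposes that $x$ is above all elements of $s$.

\subsection{Ordinals and fundamental sequences}

Ordinals below $\Gamma_0$ are given by the usual Veblen normal forms \cite{P}. A normal form is a finite non-increasing sum of \emph{principal} terms $\varphi_\mu(\nu)$, where $\mu,\nu<\varphi_\mu(\nu)$ and $\varphi_0(\nu)=\omega^\nu$. The empty sum is $0$. The ordering is primitive recursive, and its elementary properties are available in $\RCA$. In particular, the ordinals below a principal term are closed under addition, $\nu\le\varphi_\mu(\nu)$, and $\varphi_\rho(\sigma)<\varphi_\mu(\nu)$ holds exactly when
\[
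\rho<\mu\text{ and }\sigma<\varphi_\mu(\nu),\quad\text{or}\quad
\rho=\mu\text{ and }\sigma<\nu,\quad\text{or}\quad
\rho>\mu\text{ and }\varphi_\rho(\sigma)<\nu .
\]
The formula $\WO(\alpha)$ says that there is no infinite descending sequence below $\alpha$.

We use the same fundamental sequences as \cite{MMV,CVZ}.

\begin{definition}\label{fund}
With the ordinals on the left in normal form, let:
\begin{enumerate}
\item[(a)] $0[n]=1[n]=0$;
\item[(b)] $(\delta'+\pi)[n]=\delta'+\pi[n]$, if $\delta'>0$ and $\pi$ is the last principal summand;
\item[(c)] $\omega^\nu[n]=\omega^{\nu[n]}\cdot n$, if $\nu>0$;
\item[(d)] $\varphi_\mu(\nu)[n]=\xi_{n+1}$, if $\mu>0$. Here $\xi_{j+1}=\varphi_{\mu[n]}(\xi_j)$, starting from $\xi_0=0$ if $\nu=0$ and from $\xi_0=\varphi_\mu(\nu[n])+1$ otherwise.
\end{enumerate}
\end{definition}

The \emph{size} $\sz\gamma$ is the number of occurrences of $\varphi$ in the normal form of $\gamma$. Thus $\sz{\gamma+1}=\sz\gamma+1$. We code ordinals and pairs in any of the usual ways, so that $\sz\gamma\le\la\gamma,z\ra$ for all $z$.

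The next lemma is all that we need from Definition \ref{fund}. Bounds of this type originate in \cite{KS}, and one for a different norm is derived from nestedness in \cite{MMV}. For the size there is a direct proof.

\begin{lemma}[$\RCA$]\label{norm}
If $\delta>0$ then $\delta[n]<\delta$. If $\gamma<\delta$ and $\sz\gamma\le n$, then $\gamma\le\delta[n]$.
\end{lemma}

\begin{proof}
We use $\Pi^0_1$ induction on $\sz\delta$, following the clauses of Definition \ref{fund}. The first claim is immediate from the induction hypothesis in (a)--(c). In (d) it holds because $\xi_0<\delta$ and the ordinals below $\delta$ are closed under $\varphi_{\mu[n]}$.

We turn to the second claim, which is trivial in (a). In (b), either $\gamma\le\delta'$, or $\gamma=\delta'+\gamma'$ with $\gamma'<\pi$ and $\sz{\gamma'}\le n$, so that $\gamma'\le\pi[n]$. In (c), $\gamma$ is a sum of at most $n$ powers $\omega^\eta$ with $\eta<\nu$ and $\sz\eta\le n$, and each such $\eta$ is at most $\nu[n]$.

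In (d), the $\xi_j$ are non-decreasing, and they are principal for $j\ge1$. We show $\gamma<\xi_{\sz\gamma+1}$ by a side induction on $\sz\gamma\le n$. This is clear for $0$ and passes from summands to sums, so let $\gamma=\varphi_\rho(\sigma)$. If $\rho<\mu$, then $\rho\le\mu[n]$ by the main induction and $\sigma<\xi_{\sz\gamma}$ by the side induction. Hence $\gamma<\varphi_{\mu[n]}(\xi_{\sz\gamma})=\xi_{\sz\gamma+1}$. If $\rho=\mu$, then $\sigma<\nu$, so $\sigma\le\nu[n]$. If $\rho>\mu$, then $\gamma<\nu$, so $\gamma\le\nu[n]$. In these last two cases $\gamma\le\varphi_\mu(\nu[n])<\xi_0$.
\end{proof}

\subsection{Turing jumps and the systems $\Pi^0_\lambda\CA$}

The \emph{level} of a pair $\la\gamma,z\ra$ is $\gamma$, and $Y\rest\gamma$ is the set of pairs in $Y$ of level at most $\gamma$. As in \cite{CVZ}, the formula $Y=\TJ(A,\lambda)$ says that
\[
Y=\{\la0,z\ra: z\in A\}\cup\{\la\gamma+1,e\ra:\gamma<\lambda\text{ and }\{e\}^{Y\rest\gamma}(0){\downarrow}\},
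\]
and $\Pi^0_\lambda\CA$ is $\RCA+\WO(\lambda)+\forall A\,\exists Y\,(Y=\TJ(A,\lambda))$. For $\lambda\ge1$ this theory contains $\ACA$. We write $\{e\}^Z_n(0){\downarrow}$ if the computation halts within $n$ steps and queries only numbers below $n$.

For the rest of the paper we fix $3\le\alpha<\Gamma_0$ and $k\ge2$, and put $\lambda=\lead(\alpha)$. Either $\alpha$ is finite and $\lambda=1$, or $\lambda$ is a limit. In both cases
\begin{equation}\label{room}
\gamma<\lambda\ \Longrightarrow\ \gamma+2<\alpha .
\end{equation}

\subsection{Largeness and Ramsey's theorem}

For a finite set $s$ let $\beta[s]=\beta[s_0][s_1]\cdots[s_{|s|-1}]$. We call $s$ \emph{$\beta$-large} if $\beta[s]=0$, and \emph{$\beta$-size} if in addition no proper initial segment of $s$ is $\beta$-large. So each $\beta$-large set has a unique $\beta$-size initial segment. The family of $\beta$-size subsets of $X$ is denoted by $[X]^{!\beta}$.

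The following connection with well-foundedness is folklore; compare \cite[Lemma 3.2]{KY}.

\begin{lemma}[$\RCA$]\label{wo}
Let $X$ be infinite. If $\WO(\alpha)$ holds, then $X$ has an $\alpha$-size initial segment. If $\WO(\alpha)$ fails, then some infinite subset of $X$ contains no $\alpha$-large set.
\end{lemma}

\begin{proof}
As $s$ runs through the initial segments of $X$, the ordinals $\alpha[s]$ decrease strictly until they reach $0$. This gives the first claim. For the second, let $\alpha>\gamma_0>\gamma_1>\cdots$, and choose $x_0<x_1<\cdots$ in $X$ with $x_i\ge\sz{\gamma_i}$. If $s\subseteq\{x_0,x_1,\dots\}$ then $s_i\ge x_i$. By Lemma \ref{norm} and induction on $i$, we get $\alpha[s_0]\cdots[s_i]\ge\gamma_i>0$.
\end{proof}

\begin{definition}
$\RT^{!\alpha}_k$ states that for every infinite $X$ and every $c\colon[X]^{!\alpha}\to k$ there is an infinite $H\subseteq X$ such that $c$ takes exactly one value on $[H]^{!\alpha}$. Such an $H$ is \emph{homogeneous}. The variant $\wRT^{!\alpha}_k$ is obtained by writing ``at most one'' for ``exactly one''.
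\end{definition}

\begin{proposition}[$\RCA$]\label{readings}
If $\WO(\alpha)$ holds, then $\RT^{!\alpha}_k$ and $\wRT^{!\alpha}_k$ are equivalent. If $\WO(\alpha)$ fails, then $\RT^{!\alpha}_k$ is false and $\wRT^{!\alpha}_k$ is true.
\end{proposition}

\begin{proof}
Apply Lemma \ref{wo}. In the first case $[H]^{!\alpha}\ne\emptyset$ for every infinite $H$. In the second case every infinite set has an infinite subset $H$ with $[H]^{!\alpha}=\emptyset$. This $H$ is a solution for $\wRT^{!\alpha}_k$, and the empty coloring on $H$ refutes $\RT^{!\alpha}_k$.
\end{proof}

\begin{remark}\label{vacuous}
There are models of $\RCA$ in which $\WO(\omega^\omega)$ fails \cite[Theorem 2.3]{S15}. For $\alpha\ge\omega^\omega$, such a model satisfies $\wRT^{!\alpha}_k$ but not $\Pi^0_\lambda\CA$. Thus Theorem \ref{main} cannot be read as a statement about $\wRT^{!\alpha}_k$.
\end{remark}

\section{Lower bound}\label{lower}

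In this section we reason in $\RCA$. We fix a set $A$ and define a coloring whose homogeneous sets yield $\TJ(A,\lambda)$.

\subsection{Approximating the jump hierarchy}

Let $A_0=\{\la0,z\ra:z\in A\}$, and let $P$ be the set of all pairs $\la\gamma+1,e\ra$ with $\gamma<\lambda$. For $Z\subseteq P$ and $n\in\N$ define the finite set
\[
J_n(Z)=\bigl\{\la\gamma+1,e\ra\in P\cap n:\ \{e\}_n^{A_0\cup(Z\rest\gamma)}(0){\downarrow}\bigr\}.
\]
Two properties are immediate from the definition.
\begin{enumerate}
\item[(J1)] Whether a pair $p$ belongs to $J_n(Z)$ depends only on the elements of $Z$ that are below $n$ and have lower level than $p$.
\item[(J2)] Let $Y\subseteq P$. If for each $p\in P$ there are infinitely many $n$ such that $p\in Y\leftrightarrow p\in J_n(Y)$, then $A_0\cup Y=\TJ(A,\lambda)$.
\end{enumerate}
For finite sets $s$ define, by primitive recursion relative to $A$,
\[
G(\emptyset)=\emptyset,\qquad G(s)=J_{s_0}(G(s^-)).
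\]
Largeness enters the proof through the next lemma: once $s$ is $\beta$-large, extending it does not change $G(s)$ up to level $\beta$.

\begin{lemma}[$\RCA$]\label{stable}
If $s$ is $\beta$-large and $s\sqsubseteq t$, then $G(s)\rest\beta=G(t)\rest\beta$.
\end{lemma}

\begin{proof}
We use $\Pi^0_1$ induction on $|s|$. If $s=\emptyset$ then $\beta=0$, and $P$ has no elements of level $0$. Otherwise let $n=s_0=t_0$. Since $s^-$ is $\beta[n]$-large, $G(s^-)$ and $G(t^-)$ agree up to level $\beta[n]$. By Lemma \ref{norm}, a pair below $n$ whose level is less than $\beta$ has level at most $\beta[n]$. So by (J1) the sets $J_n(G(s^-))$ and $J_n(G(t^-))$ agree up to level $\beta$.
\end{proof}

\subsection{The coloring}

For a finite set $s$ with $|s|\ge2$ let
\[
u(s)=G(s^-)\cap s_0,\qquad v(s)=G(s^{--})\cap s_0 .
\]
We read subsets of $s_0$ as binary expansions of numbers below $2^{s_0}$. Let $c(s)$ be whichever of the three relations $<$, $=$, $>$ holds between $u(s)$ and $v(s)$.

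\begin{lemma}[$\RCA$]\label{color}
Let $s$ be an $\alpha$-large set of positive integers. Then $|s|\ge2$, and $u(s)=u(t)$ and $v(s)=v(t)$ whenever $s\sqsubseteq t$.
\end{lemma}

\begin{proof}
Lemma \ref{norm} gives $\alpha[s_0]\ge1$, so $|s|\ge2$. Let $p\in P\cap s_0$ have level $\eta$. Then $\eta+1<\alpha$ by \eqref{room}, and $\sz{\eta+1}\le p+1\le s_0$. Two applications of Lemma \ref{norm} give $\eta+1\le\alpha[s_0]$ and then $\eta\le\alpha[s_0][s_1]$. Now $s^-$ is $\alpha[s_0]$-large and $s^{--}$ is $\alpha[s_0][s_1]$-large. By Lemma \ref{stable}, $G(s^-)$ agrees with $G(t^-)$ at $p$, and $G(s^{--})$ agrees with $G(t^{--})$ at $p$.
\end{proof}

\begin{theorem}[$\RCA+\WO(\alpha)$]\label{jump}
If $c$ is constant on $[H]^{!\alpha}$ for some infinite set $H$ of positive integers, then $\TJ(A,\lambda)$ exists.
\end{theorem}

\begin{proof}
Let $H=\{h_0<h_1<\cdots\}$ and $H_{i,N}=\{h_j:i\le j\le N\}$. By Lemma \ref{color}, $c$ has the same value on all $\alpha$-large subsets of $H$.

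We first show that this value is $=$. Let $m=2^{h_0}$. By Lemma \ref{wo} and $\Sigma^0_1$ bounding, there is an $N$ such that $\{h_0\}\cup H_{j,N}$ is $\alpha$-large for all $1\le j\le m$. The color of this set compares $a_j$ with $a_{j+1}$, where $a_j=G(H_{j,N})\cap h_0$. If it were $<$ or $>$, then $a_1,\dots,a_{m+1}$ would be $m+1$ distinct numbers below $m$.

Now let $Y_i$ be the value of $u$ on the $\alpha$-size initial segment of $\{h_i,h_{i+1},\dots\}$. Given $i$, choose $N$ so that $H_{i,N}$ and $H_{i+1,N}$ are both $\alpha$-large, and put $Z=G(H_{i+2,N})$. Lemma \ref{color} gives
\[
Y_{i+1}=u(H_{i+1,N})=Z\cap h_{i+1},\qquad
Y_i=u(H_{i,N})=J_{h_{i+1}}(Z)\cap h_i .
\]
Since the color is $=$, we also have $Y_i=v(H_{i,N})=Z\cap h_i=Y_{i+1}\cap h_i$. Hence $Y=\bigcup_iY_i$ exists by $\Delta^0_1$ comprehension, and $Y\cap h_i=Y_i$ for all $i$. The sets $Y$ and $Z$ agree below $h_{i+1}$, so (J1) yields
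\[
Y\cap h_i=J_{h_{i+1}}(Y)\cap h_i .
\]
As $i$ was arbitrary, $A_0\cup Y=\TJ(A,\lambda)$ by (J2).
\end{proof}

\begin{corollary}\label{lowerbound}
$\RCA+\RT^{!\alpha}_k$ proves $\Pi^0_\lambda\CA$.
\end{corollary}

\begin{proof}
By Proposition \ref{readings} we have $\WO(\alpha)$, and hence $\WO(\lambda)$. Given $A$, apply $\RT^{!\alpha}_k$ on the positive integers to the two-valued coloring that records whether $c(s)$ is $<$. Inside the resulting set, apply it to the coloring that records whether $c(s)$ is $>$. We obtain a set $H$ as in Theorem \ref{jump}.
\end{proof}

\section{Upper bound}\label{upper}

We begin with the standard fact that jump hierarchies support arithmetical recursion. We include a proof because the length of the hierarchy matters here. For a set $Y$ of pairs, let $Y_\beta=\{n:\la\beta,n\ra\in Y\}$, and let $Y_{<\beta}$ be the set of pairs in $Y$ of level less than $\beta$.

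\begin{lemma}\label{rec}
Let $\theta(n,\beta,Z)$ be an arithmetical formula, possibly with parameters. Then $\Pi^0_\lambda\CA$ proves $\WO(\alpha+1)$ and the existence of a set $Y$ such that
\begin{equation}\label{recursion}
Y_\beta=\{n:\theta(n,\beta,Y_{<\beta})\}
\end{equation}
for all $\beta\le\alpha$.
\end{lemma}

\begin{proof}
The normal form of $\alpha$ divides the ordinals up to $\alpha$ into a standard finite number of intervals. Each is a single point or a translate of a limit ordinal $\kappa\le\lambda$. This gives $\WO(\alpha+1)$. We can treat the intervals one after another, taking the part of $Y$ already built as a parameter. Single points are handled by arithmetical comprehension. So it suffices to solve \eqref{recursion} for $\beta<\kappa$, where $\kappa\le\lambda$ is a limit.

Let $A$ be the join of the set parameters, and let $W=\TJ(A,\lambda)$. A \emph{$\gamma$-solution} is a set of pairs of level at most $\gamma$ that satisfies \eqref{recursion} for all $\beta\le\gamma$. By transfinite induction, any two solutions agree on their common levels. For a set $B$, let $U(B,\beta)$ be the union of all $B$-computable $\gamma$-solutions with $\gamma<\beta$, and let
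\[
V(B,\beta)=U(B,\beta)\cup\{\la\beta,n\ra:\theta(n,\beta,U(B,\beta))\}.
\]
Quantifying over indices, we see that both sets are defined from $A$ and $B$ by fixed arithmetical formulas. Hence there is a standard $m\ge1$ such that $V(B,\beta)$ is always computable from the $m$-th jump of $A\oplus B$.

If $\beta=\mu+r$, where $\mu$ is zero or a limit and $r$ is finite, put $\hat\beta=\mu+mr$. Then $\gamma<\beta<\kappa$ implies $\hat\gamma+m\le\hat\beta<\kappa$. We claim that $W\rest(\hat\beta+m)$ computes a $\beta$-solution for each $\beta<\kappa$. The claim is arithmetical in $W$, so we may use transfinite induction. By the induction hypothesis, $B=W\rest\hat\beta$ computes a $\gamma$-solution for each $\gamma<\beta$. Therefore $V(B,\beta)$ is a $\beta$-solution. It is computable from $W\rest(\hat\beta+m)$, because that set computes the $m$-th jump of $A\oplus B$. This proves the claim, and $Y=U(W,\kappa)$ is as required.
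\end{proof}

\begin{theorem}\label{upperbound}
$\Pi^0_\lambda\CA$ proves $\RT^{!\alpha}_k$.
\end{theorem}

\begin{proof}
Let $X$ be infinite and $c\colon[X]^{!\alpha}\to k$. Below, $s$ and $t$ range over finite subsets of $X$, and $F$ over finite families of such subsets. The \emph{rank} of $s$ is $\alpha[s]$. If $s$ has rank $0$, so does $s\conc x$. Otherwise $s\conc x$ has smaller rank than $s$.

We shall extend $c$ to a $k$-coloring $f$ of all finite subsets of $X$ such that every set
\[
D(F)=\{x\in X: f(s\conc x)=f(s)\text{ for all }s\in F\}
\]
is infinite. This suffices. Indeed, let $h_n$ be the least element of $D(F_n)$, where $F_n$ consists of all subsets of $\{h_0,\dots,h_{n-1}\}$. Then $H=\{h_0<h_1<\cdots\}$ satisfies $f(s)=f(\emptyset)$ for all finite $s\subseteq H$, by induction on $|s|$. Also $[H]^{!\alpha}\neq\emptyset$ by Lemma \ref{wo}. So $H$ is homogeneous for $c$.

We define $f$ by recursion on rank. If $s$ has rank $0$, let $f(s)$ be the color of its $\alpha$-size initial segment. Suppose that $\beta>0$ and that $f$ is defined on the sets of rank less than $\beta$. Let $\sigma$ be a function from finitely many sets of rank $\beta$ into $k$. Call $\sigma$ \emph{good} if, for every family $F$ of sets of rank less than $\beta$, the set
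\[
D(F,\sigma)=\{x\in D(F): f(t\conc x)=\sigma(t)\text{ for all }t\in\operatorname{dom}\sigma\}
\]
is infinite. This condition is arithmetical in the part of $f$ already defined. Order the sets of rank $\beta$ by their codes. For each such $t$, let $\sigma_t$ be the lexicographically least good function whose domain consists of $t$ and its predecessors. Put $f(t)=\sigma_t(t)$, or $f(t)=0$ if there is no such function. By Lemma \ref{rec}, $f$ exists.

We prove by transfinite induction on $\beta\le\alpha$ that $D(F)$ is infinite whenever all members of $F$ have rank at most $\beta$. For $\beta=0$ it is cofinite in $X$. Let $\beta>0$. The empty function is good, by the induction hypothesis applied to the largest rank in each family.

Moreover, a good $\sigma$ has a good extension to any further set $t$ of rank $\beta$. If not, choose for each $j<k$ a family $F_j$ such that $D(F_j,\sigma\cup\{(t,j)\})$ is finite. Then $D(\bigcup_{j<k}F_j,\sigma)$ is covered by these $k$ finite sets, apart from finitely many $x$ that are not above $t$. This contradicts the goodness of $\sigma$.

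Thus every $\sigma_t$ exists. Good functions can be both extended and restricted, so by lexicographic minimality the $\sigma_t$ extend one another. Hence the restriction of $f$ to any finitely many sets of rank $\beta$ is good. This is exactly the statement for $\beta$.
\end{proof}

Corollary \ref{lowerbound} and Theorem \ref{upperbound} together prove Theorem \ref{main}. With Proposition \ref{readings} they also settle the reading that allows vacuous homogeneity.

\begin{corollary}\label{weak}
$\RCA\vdash\wRT^{!\alpha}_k\leftrightarrow\bigl(\WO(\alpha)\to\Pi^0_{\lead(\alpha)}\CA\bigr)$. \qed
\end{corollary}

\section{Conclusions and perspectives}

The fundamental sequences entered the proof only through Lemma \ref{norm}. The lower bound used both halves of that lemma and the upper bound only the first. In particular, the calibration holds for any primitive recursive choice of fundamental sequences on these notations that satisfies the lemma provably in $\RCA$, whether or not it is nested.

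Carlucci and Gjetaj \cite{CG} ask whether the free set, thin set and rainbow Ramsey theorems for barriers can code transfinite jumps. The guesses $G(s)$ and Lemma \ref{stable} do not depend on any partition principle, and may be of use for that question.

\end{document}
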